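# Genuine Multipartite Entanglement at Every Probe Power in a Superconducting-Spin Hybrid Quantum System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a continuous probe tone leaves a transmon, a bus resonator, and $N$ spins in a genuinely $(N+2)$-partite entangled stationary state. In the zero-temperature master equation, this holds for every nonzero probe power, every probe frequency, all positive couplings and relaxation rates, and any inhomogeneous broadening. If the probe is at the bus frequency, pure dephasing of any strength may be added. Local filters convert a single copy of the state into a Greenberger–Horne–Zeilinger (GHZ) state with fidelity arbitrarily close to one, at the cost of a small success probability. Under weak probing, an explicit inequality in low-order moments already detects the tripartite entanglement. These results take the recently observed three-mode hybridization from the sharing of one excitation to entanglement of all constituents, including the saturated regime.

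---

Superconducting circuits coupled to spin ensembles bring a controllable nonlinear element and a long-lived memory into one device [1,2]. Early experiments exchanged excitations between two components at a time [3,4]. Mao *et al.* recently tuned a transmon, a resonator, and an ensemble of nitrogen-vacancy (NV$^-$) centers into simultaneous resonance and observed a three-mode avoided crossing [5]. Parametric coupling has since produced three-mode polaritons with rare-earth spins [6]. The interpretation in Ref. [5] rests on the one-excitation eigenstates, and the three-mode signature fades at high power as the transmon saturates.

An avoided crossing does not show that the probed device is entangled. Three damped harmonic oscillators have the same linear spectrum, and their driven stationary state is a product of coherent states. For one atom in a cavity, stationary entanglement is known at weak driving [7]. It peaks near saturation and then fades [8], and the usual strong-driving approximation to the state is separable [9]. Stationary entanglement among more parties has been obtained from collective decay [10], linearized magnomechanics [11], and engineered reservoirs [12]. Dedicated protocols for GHZ and W states have been proposed for qubit–photon–magnon systems [13]. We know of no earlier proof of stationary entanglement at all drive strengths, even for one decaying atom in a lossy cavity.

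In this work, we prove such a result for any number of emitters. The stationary state is genuinely entangled among the transmon, the bus, and every individual spin, and one copy can be filtered to a nearly perfect GHZ state. The proof keeps all photon numbers and all spin excitations. We also give a moment criterion for weak probing. The results are analytical, and we report no new measurements.

The system is the microscopic model of Ref. [5], with the transmon restricted to any finite number $d_0\ge2$ of levels. We label the transmon by $j=0$ and the spins, with $d_j=2$, by $j=1,\dots,N$, and call all of them emitters. Let $c_j=\sum_{k=1}^{d_j-1}\sqrt k\,|k-1\rangle\langle k|$ and $n_j=c_j^\dagger c_j$. In the frame of the probe, with $\hbar=1$,

$$
H=\delta\,a^\dagger a+\sum_j h_j+a^\dagger C+aC^\dagger+\mathcal E(a+a^\dagger),\qquad C=\sum_jg_jc_j. \tag{1}
$$

Here $a$ is the bus mode, $\delta=\omega_r-\omega_p$ is its detuning from the probe, and $\mathcal E$ is the probe amplitude. Each $h_j$ is an arbitrary Hermitian operator that commutes with $n_j$ and acts on emitter $j$ and, optionally, its nuclear spin. This covers flux tuning, anharmonicity, inhomogeneous broadening, and the secular $^{14}$N hyperfine interaction. A stationary state obeys

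$$
-i[H,\rho]+\kappa\mathcal D[a]\rho+\sum_j\big(\gamma_j\mathcal D[c_j]+\varphi_j\mathcal D[n_j]\big)\rho=0, \tag{2}
$$

where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$ and $\varphi_j\ge0$.

A state is *biseparable* if it lies in the closed convex hull of pure states that factorize across some bipartition of the parties. Otherwise it is *genuinely multipartite entangled*. A *local filter* is a product $K=K_r\otimes K_0\otimes\cdots\otimes K_N$ of contractions, each mapping the bus or one emitter to a qubit. Nuclear spins are discarded afterwards.

**Theorem 1.** *Let $\mathcal E$, $\kappa$, and all $g_j,\gamma_j$ be positive. Assume that either (i) all $\varphi_j=0$, or (ii) $\delta=0$. For every stationary state $\rho$ and every $\epsilon>0$, there is a local filter with $\operatorname{Tr}K\rho K^\dagger>0$ and*

$$
\frac{\langle \mathrm{GHZ}|\operatorname{Tr}_{\rm nuc}(K\rho K^\dagger)|\mathrm{GHZ}\rangle}{\operatorname{Tr}K\rho K^\dagger}>1-\epsilon,\qquad
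|\mathrm{GHZ}\rangle=\frac{|0\rangle^{\otimes(N+2)}+|1\rangle^{\otimes(N+2)}}{\sqrt2}. \tag{3}
$$

*In particular, $\rho$ is genuinely $(N+2)$-partite entangled.*

The last statement follows because local filters preserve biseparability, and biseparable states have GHZ fidelity at most $1/2$ [14]. Grouping the spins into one party gives genuine tripartite entanglement of transmon, bus, and ensemble. Case (ii) includes probing at the dark-mode frequency of the triple resonance. For $N=0$, the theorem shows that the fading atom–field entanglement of Ref. [8] never reaches zero at finite power.

Equation (3) is a multipartite form of single-copy quasi-distillation [15], and it goes beyond what one shared excitation can provide. Any state of transmon, bus, and ensemble with at most one excitation lies in the W class, so its filtered three-qubit GHZ fidelity cannot exceed $3/4$ [16]. Some assumption such as $\gamma_j>0$ is also necessary, since two identical undamped spins can remain in a singlet that decouples from the bus.

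The mechanism appears when the bus is projected onto a coherent state displaced by a large amount $z$ from the empty-resonator field. That field has magnitude $\alpha=\mathcal E/|\kappa/2+i\delta|$. The emitters then feel mainly the non-Hermitian generator $-i(\alpha C^\dagger+zC)$, whose eigenvalues scale as $s=\sqrt{\alpha|z|}$. It locks every emitter to a pure state that depends on $z$, with errors of amplitude $1/s$. Meanwhile, two suitably placed projections remain coherent with each other if their relative separation $h$ is much smaller than $1/\sqrt s$.

In the window $1/s\ll h\ll1/\sqrt s$, the two projections therefore form coherent branches that every emitter can distinguish after filtering. These become the two branches of the GHZ state. Dephasing raises the errors to $1/\sqrt s$, but for $\delta=0$ the range of coherence is parametrically wider and the window stays open.

Sections I–IV of the Supplemental Material (SM) make this argument rigorous. They use the Bargmann representation [17] and adapt the Wiman–Valiron idea that an entire function is nearly rigid near a point of maximal growth [18]. Local projections of the field were used earlier to expose transient entanglement in the thermal Jaynes–Cummings model [19].

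At low power, the entanglement is visible without going to large photon numbers. Consider the three-mode model of Ref. [5], consisting of a qubit $\sigma$, the bus $a$, and a bosonic collective spin mode $S$, with couplings $g_t$ and $\Omega_e$. We take relaxation rates $\gamma_t,\kappa,\Gamma$, which corresponds to a Lorentzian spin line, and no pure dephasing. Let $\tilde\sigma,\tilde a,\tilde S$ be these operators shifted by arbitrary constants, and let $Y=\tilde a(\tilde\sigma-\eta\tilde S)$ with $\eta\in\mathbb C$.

**Theorem 2.** *Every biseparable state for which the following moments exist satisfies*

$$
|\langle\tilde a\tilde\sigma\rangle|\le\sqrt{\langle\tilde a^\dagger\tilde a\rangle\big(\langle\tilde\sigma^\dagger\tilde\sigma\rangle+|\eta|^2\langle\tilde S^\dagger\tilde S\rangle\big)}+\sqrt{\langle Y^\dagger Y\rangle}. \tag{4}
$$

*In the stationary state of the three-mode model, subtract the mean values and choose $\eta=\langle\tilde a\tilde\sigma\rangle/\langle\tilde a\tilde S\rangle$. For all frequencies and all positive couplings and rates, the left side equals $c\,\mathcal E^2+O(\mathcal E^4)$ with $c>0$, while the right side is $O(\mathcal E^3)$. Thus Eq. (4) is violated for every sufficiently weak probe.*

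Equation (4) builds on the bipartite criterion of Hillery and Zubairy [20]. Its proof and the closed form of $c$ are given in Sec. V of the SM. The individual subsystem fits of Ref. [5] give $(g_t,\Omega_e,\kappa,\gamma_t,\Gamma)/2\pi=(17.49,\,6.597,\,0.171,\,3.952,\,3.434)$ MHz. With these values at triple resonance, and the probe on a bright polariton, the formula gives $|\langle\tilde a\tilde\sigma\rangle|\approx1.0\,|\langle\sigma\rangle|^2$. The signal is then about as large as the excitation probability of the transmon.

Both theorems concern rotating-wave master equations at zero temperature. The filters of Theorem 1 select rare events in the photon-number tail, where a real device eventually departs from this model. We claim no useful success probability and no bound uniform in $N$. For fixed parameters, the entanglement survives sufficiently small thermal occupation and dephasing at any detuning (Sec. IV B of the SM). We have not determined whether the device of Ref. [5] lies within that tolerance. Strong dephasing with $\delta\ne0$ also remains open.

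To conclude, the model used for tripartite hybrid spectroscopy has a genuinely multipartite entangled stationary state at every probe power. This requires neither strong coupling nor resonance of the emitters, and saturation of the transmon does not remove it. The same theorem applies to the driven, damped Jaynes–Cummings and Tavis–Cummings models. Measuring the moments in Eq. (4) would test whether a hybrid device is entangled as well as hybridized.

## References

[1] Z.-L. Xiang, S. Ashhab, J. Q. You, and F. Nori, Rev. Mod. Phys. **85**, 623 (2013).

[2] A. A. Clerk *et al.*, Nat. Phys. **16**, 257 (2020).

[3] Y. Kubo *et al.*, Phys. Rev. Lett. **107**, 220501 (2011).

[4] X. Zhu *et al.*, Nature **478**, 221 (2011).

[5] Y. Mao *et al.*, arXiv:2512.13129.

[6] A. E. Baptista, J. Kim, S. Rani, X. Cao, and W. Pfaff, arXiv:2606.03897.

[7] P. R. Rice, J. Gea-Banacloche, M. L. Terraciano, D. L. Freimund, and L. A. Orozco, arXiv:quant-ph/0601208.

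[8] R. Rogers, N. Cummings, L. M. Pedrotti, and P. Rice, arXiv:1512.00936.

[9] J. Gea-Banacloche, T. C. Burt, P. R. Rice, and L. A. Orozco, arXiv:quant-ph/0409164.

[10] S. Schneider and G. J. Milburn, arXiv:quant-ph/0112042.

[11] J. Li, S.-Y. Zhu, and G. S. Agarwal, Phys. Rev. Lett. **121**, 203601 (2018).

[12] B. Debecker *et al.*, arXiv:2610.38807.

[13] S.-f. Qi and J. Jing, arXiv:2110.06531; G.-Q. Zhang *et al.*, arXiv:2205.13920.

[14] O. Gühne and G. Tóth, Phys. Rep. **474**, 1 (2009).

[15] M. Horodecki, P. Horodecki, and R. Horodecki, Phys. Rev. A **60**, 1888 (1999).

[16] A. Acín, D. Bruß, M. Lewenstein, and A. Sanpera, Phys. Rev. Lett. **87**, 040401 (2001).

[17] V. Bargmann, Commun. Pure Appl. Math. **14**, 187 (1961).

[18] W. K. Hayman, Canad. Math. Bull. **17**, 317 (1974).

[19] S. Bose, I. Fuentes-Guridi, P. L. Knight, and V. Vedral, Phys. Rev. Lett. **87**, 050401 (2001).

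[20] M. Hillery and M. S. Zubairy, Phys. Rev. Lett. **96**, 050503 (2006).

[21] R. P. Boas, *Entire Functions* (Academic Press, 1954).

[22] A. S. Holevo, M. E. Shirokov, and R. F. Werner, Russ. Math. Surv. **60**, 359 (2005).

[23] H. J. Carmichael, R. J. Brecha, and P. R. Rice, Opt. Commun. **82**, 73 (1991).

---

# Supplemental Material

Sections I–IV prove Theorem 1, and Sec. V proves Theorem 2. In the proof of Theorem 1, all system parameters are fixed. The letter $A$ denotes positive constants that may depend on them and on $\rho$, and may change from line to line.

## I. Model and stationary-state details

### A. Displaced frame and excitation bound

Equation (2) is understood as an identity of matrix elements between vectors in the domain of $a^\dagger a$. Put $\zeta=\kappa/2+i\delta$ and $a=b-i\mathcal E/\zeta$. A common phase rotation of $b$ and all $c_j$ makes the displacement equal to $\alpha=\mathcal E/|\zeta|>0$. These transformations are local unitaries. Equation (2) becomes $G\rho+\rho G^\dagger+\sum_LL\rho L^\dagger=0$, with jump operators $\sqrt\kappa\,b$, $\sqrt{\gamma_j}\,c_j$, $\sqrt{\varphi_j}\,n_j$ and

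$$
G=-\zeta b^\dagger b-i\big(b^\dagger C+bC^\dagger+\alpha C+\alpha C^\dagger\big)+G_e,\qquad
G_e=-\sum_j\Big(ih_j+\frac{\gamma_jn_j+\varphi_jn_j^2}{2}\Big). \tag{S1}
$$

Let $n=\sum_jn_j$, let $\Pi_k$ project onto $b^\dagger b+n=k$, and put $t_k=\operatorname{Tr}\Pi_k\rho$ and $\gamma_*=\min(\kappa,\gamma_0,\dots,\gamma_N)$. Taking the trace of the stationary equation against $\Pi_0+\dots+\Pi_k$ equates the relaxation flux from level $k+1$ with the drive flux from level $k$. The Cauchy–Schwarz inequality gives

$$
\gamma_*(k+1)t_{k+1}\le2\alpha\|C\|\sqrt{t_kt_{k+1}},\qquad\text{hence}\qquad \sqrt{t_k}\le\frac{(2\alpha\|C\|/\gamma_*)^k}{k!}. \tag{S2}
$$

This also shows that stationary states exist. Compress the displaced Hamiltonian to at most $k_0$ excitations. The resulting finite master equation has a stationary state, which obeys (S2) uniformly in $k_0$. Since each $\Pi_k$ has finite rank, a subsequence converges in trace norm. The limit solves the full equation between Fock vectors, and therefore between all vectors in the domain of $b^\dagger b$.

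### B. Emitter operators

Define $B=C+C^\dagger$. By the Perron–Frobenius theorem, the largest eigenvalue of $c_j+c_j^\dagger$ is simple and has a unit eigenvector $v_j$ with strictly positive entries. Put

$$
v=\bigotimes_jv_j,\qquad P_j=|v_j\rangle\langle v_j|,\qquad P=\prod_jP_j,\qquad Q=1-P.
$$

These operators act trivially on the nuclei. The largest eigenvalue of $B$ is $m=\|B\|$, with eigenprojector $P$. Let $\beta>0$ be the gap to the next eigenvalue. Positivity of the entries has two consequences.

(a) The rows $\langle v_j|c_j^k$, $0\le k<d_j$, form a basis, because the $k$th row has its first nonzero entry in position $k$.

(b) The vectors $v_j$ and $n_jv_j$ are linearly independent.

### C. Bargmann representation

Let $\langle e_z|=\sum_kz^k\langle k|/\sqrt{k!}$ in the Fock basis of $b$, so that $\langle e_z|b^\dagger=z\langle e_z|$ and $\langle e_z|b=\partial_z\langle e_z|$. Define

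$$
\Psi(z)=\langle e_z|\rho^{1/2},\qquad \Phi(w)=(iw/\alpha)^{n}\,\Psi(-w^2/\alpha). \tag{S3}
$$

The values are Hilbert–Schmidt operators from the full Hilbert space to that of the emitters and nuclei, and we use the Hilbert–Schmidt norm and inner product for them. By (S2),

$$
\|\Psi(z)\|\le A\sum_k\frac{(A|z|)^k}{(k!)^{3/2}}\le A\exp\!\big[\tfrac32(A|z|)^{2/3}\big].
$$

Thus $\Phi$ is entire and $\log\|\Phi(w)\|\le A(1+|w|^{4/3})$. It is not identically zero, because coherent states span a dense subspace.

Under (S3), $b^\dagger b$ becomes $\frac12(w\partial_w-n)$, while $C^\dagger$ and $C$ acquire the factors $iw/\alpha$ and $\alpha/(iw)$. Hence $G$ becomes

$$
\mathcal G=w\Big(B-\frac\zeta2\partial_w\Big)-\frac12C^\dagger\partial_w+U+\frac1w\Big(\frac12C^\dagger n-\alpha^2C\Big), \tag{S4}
$$

where $U=G_e+\zeta n/2$ is a sum of single-emitter terms. Up to constant phases, the jump operators become

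$$
J_b=\frac{\sqrt\kappa\,\alpha}{2w^2}(w\partial_w-n),\qquad J_j=\frac{\sqrt{\gamma_j}\,\alpha}{w}c_j,\qquad J_j'=\sqrt{\varphi_j}\,n_j. \tag{S5}
$$

For $w,w'\ne0$, the stationary equation reads

$$
(\mathcal G\Phi)(w)\,\Phi(w')^\dagger+\Phi(w)\,(\mathcal G\Phi)(w')^\dagger+\sum_J(J\Phi)(w)\,(J\Phi)(w')^\dagger=0.
$$

Let $T$ be any differential operator with holomorphic matrix coefficients. Apply it to the factors in both $w$ and $w'$, set $w'=w$, and take the trace. This gives the pointwise identity

$$
2\operatorname{Re}\langle T\Phi,T\mathcal G\Phi\rangle+\sum_J\|TJ\Phi\|^2=0. \tag{S6}
$$

## II. Growth of the stationary state

### A. Exponential type

**Lemma 1.** *Let $\tau=8m/\kappa$. Then $\|\Phi(w)\|\le Ae^{\chi_0(w)}$ with $\chi_0=\tau|w|$. If $\delta=0$, the bound also holds with $\chi_0=\tau\sqrt{(\operatorname{Re}w)^2+\eta^2|w|^2}$ for every $\eta>0$, with $A$ depending on $\eta$.*

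*Proof.* Let $\chi=\chi_0+\varepsilon|w|^{3/2}$ with $0<\varepsilon\le1$. Since $3/2>4/3$, the function $\log\|\Phi\|-\chi$ attains its maximum at some point $w$. Suppose $r=|w|\ge1$. The gradient vanishes there and the Laplacian is nonpositive, so

$$
\frac{\langle\Phi,\Phi'\rangle}{\|\Phi\|^2}=2\partial_w\chi,\qquad
\frac{\|\Phi'\|^2}{\|\Phi\|^2}\le|2\partial_w\chi|^2+2\partial_w\partial_{\bar w}\chi\le Ar,
$$

with $A$ independent of $\varepsilon$. Equation (S6) with $T=1$ now gives

$$
\operatorname{Re}(2\zeta w\,\partial_w\chi)\le2m|\operatorname{Re}w|+A\sqrt r.
$$

Either $\chi$ is radial or $\zeta$ is real. In both cases the left side equals $\frac\kappa2r\partial_r\chi\ge\frac\kappa2\chi_0$. Also $2m|\operatorname{Re}w|\le\frac\kappa4\chi_0$. Hence $\chi_0(w)\le A\sqrt r$, which forces $r\le r_0$ for some $r_0\ge1$ independent of $\varepsilon$.

It follows that $\log\|\Phi\|-\chi\le\max_{|w|\le r_0}\log\|\Phi\|$ everywhere. Let $\varepsilon\to0$. ∎

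### B. Discs of nearly exponential behavior

We use two classical theorems on an entire function of exponential type [21]. If it is square integrable on the real axis, its Fourier transform has compact support (Paley–Wiener). If it is bounded on both edges of a quadrant, it obeys the same bound inside (Phragmén–Lindelöf). Both apply to $\Phi$ after taking inner products with unit vectors.

**Lemma 2.** *There is a sequence $s\to\infty$, with associated numbers $w_0,p\in\mathbb C$ and $R>0$, such that*

$$
|w_0-s|\le s/4,\qquad |p|\le A,\qquad \sqrt s/A\le R\le s^{3/4}/4,
$$

*and the function*

$$
F(x)=e^{-pRx}\,\frac{\Phi(w_0+Rx)}{\|\Phi(w_0)\|} \tag{S7}
$$

*satisfies $\|F(0)\|=1$ and $\|F(x)\|\le e$ for $|x|\le1$. If $\delta=0$, then also $R/\sqrt s\to\infty$.*

*Proof.* Let $\nu=\limsup_{s\to+\infty}s^{-1}\log\|\Phi(s)\|\le\tau$. Suppose $\nu=-\infty$. Since $\Phi(-w)=(-1)^n\Phi(w)$, the function $\Phi$ would decay faster than every exponential on the real axis. Its Fourier transform would be entire and compactly supported, so $\Phi\equiv0$. Thus $\nu$ is finite.

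Put $f(w)=\log\|\Phi(w)\|-\nu\operatorname{Re}w$, and choose a sequence along which $f(s)=o(s)$. By Lemma 1,

$$
D_s:=\max_{|w-s|\le s/2}f(w)-f(s)=O(s).
$$

If $\delta=0$, then $D_s=o(s)$. Indeed, for every $\eta>0$ the function $\Phi(w)e^{-(\nu+\eta)w\pm i\eta w}$ is bounded on both edges of the quadrant $\operatorname{Re}w\ge0$, $\pm\operatorname{Im}w\ge0$. On the real edge this follows from the definition of $\nu$, and on the imaginary edge from the second bound of Lemma 1. Therefore $f(w)\le2\eta|w|+A_\eta$ in the right half-plane.

Set $R=s/\big(4\sqrt{D_s+\sqrt s}\big)$, which has the stated size. Let $w_0$ maximize $f(w)-|w-s|^2/R^2$ on $|w-s|\le s/2$. For $|w-s|\ge s/4$ the subtracted term exceeds $D_s$, so $|w_0-s|<s/4$. For $|x|\le1$, maximality then gives

$$
\log\|\Phi(w_0+Rx)\|\le\log\|\Phi(w_0)\|+\operatorname{Re}(pRx)+|x|^2,\qquad p=\nu+\frac{2(\bar w_0-s)}{R^2}.
$$

Finally, $|p|\le|\nu|+s/(2R^2)\le A$. ∎

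From here on, limits are taken along this sequence. With $w=w_0+Rx$, Eq. (S6) holds for $F$ after the replacement $\partial_w\to p+R^{-1}\partial_x$. The generator becomes

$$
\mathcal G=w\Big(B-\frac{\zeta p}2\Big)-\frac{\zeta w}{2R}\partial_x+V,\qquad
V=U-\frac12C^\dagger\Big(p+\frac{\partial_x}R\Big)+\frac1w\Big(\frac12C^\dagger n-\alpha^2C\Big). \tag{S8}
$$

On $|x|\le1$ we have $s/2\le\operatorname{Re}w\le|w|\le3s/2$.

We call a family of differential operators of fixed order $O(y)$ if its coefficients, and each of their $x$-derivatives, are $O(y)$ on $|x|\le1$. Such bounds multiply under composition. By Cauchy's estimates, $T=O(y)$ implies $\|(TF)(0)\|=O(y)$. In this notation $\mathcal G=O(s)$, and

$$
Z:=\frac{\mathcal G}{w_0}+\frac{\zeta p}2=B+O(s^{-1/4}). \tag{S9}
$$

## III. Locking of the emitters

### A. Relaxation populates the dominant branch

**Lemma 3.** *Let $d=\sum_j(d_j-1)$ and $\ell_0=2^{d+2}$. If $T=P+O(s^{-1/4})$, then $\|(TF)(0)\|\ge s^{-\ell_0}$ for all large $s$.*

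*Proof.* Put $\hat c_j=(w_0/w)c_j=c_j+O(s^{-1/4})$. For any $T'=O(1)$, use (S6) and keep only the jump term $J_j$. Since $\gamma_j\alpha^2>0$ and $T'\mathcal G=O(s)$,

$$
\|(T'\hat c_jF)(0)\|^2\le As^3\|(T'F)(0)\|.
$$

In terms of $y(T')=s^{-3}\|(T'F)(0)\|$, this says $y(T'\hat c_j)\le A\sqrt{y(T')}$.

Suppose $\|(TF)(0)\|<s^{-\ell_0}$ along a subsequence. Iterating at most $d$ times gives

$$
y\Big(T\prod_j\hat c_j^{\,k_j}\Big)\le As^{-\ell_0/2^d}=As^{-4}
$$

for all $0\le k_j<d_j$. Hence $P\prod_jc_j^{k_j}F(0)\to0$ for all these exponents. Property (a) of Sec. I B implies $F(0)\to0$, which contradicts $\|F(0)\|=1$. ∎

### B. The dominant branch sets the growth rate

**Lemma 4.** *The numbers $\lambda=\operatorname{Re}[w_0(m-\zeta p/2)]/|w_0|$ satisfy $\limsup\lambda\le0$.*

*Proof.* Suppose $\lambda\ge\lambda_0>0$ along a subsequence. Let $u$ be a polynomial equal to $1$ at $m$ and to $0$ at the other eigenvalues of $B$. Then $u(B)=P$ and $u(B)(B-m)=0$. Fix an integer $\ell>4\ell_0$, and define

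$$
T_k=u(Z)^\ell(Z-m)^k,\qquad 0\le k\le\ell.
$$

By (S9), $T_0=P+O(s^{-1/4})$ and $T_\ell=[u(Z)(Z-m)]^\ell=O(s^{-\ell/4})$. For $k<\ell$,

$$
T_k\mathcal G=w_0T_{k+1}+w_0(m-\zeta p/2)T_k.
$$

Equation (S6) gives $\operatorname{Re}\langle T_kF,T_k\mathcal GF\rangle\le0$, and hence $\lambda\|(T_kF)(0)\|\le\|(T_{k+1}F)(0)\|$. Therefore

$$
\|(T_0F)(0)\|\le\lambda_0^{-\ell}\|(T_\ell F)(0)\|=O(s^{-\ell/4}),
$$

which contradicts Lemma 3. ∎

### C. Suppression of the other branches

For a set $I$ of emitters, let $P_I=\prod_{j\in I}(1-P_j)\prod_{j\notin I}P_j$.

**Lemma 5.** *There is $\theta>0$ with the following property. Put $\mu=\theta s$ if all $\varphi_j=0$, and $\mu=\theta\sqrt s$ otherwise. Then, for large $s$,*

$$
\|P_IF(x)\|\le A\mu^{-|I|}\qquad\text{for all }I\text{ and }|x|\le\tfrac12. \tag{S10}
$$

*Proof.* For $1\le\mu\le s$, define

$$
W=\prod_j\big[P_j+\mu(1-P_j)\big]=\sum_I\mu^{|I|}P_I,\qquad F_W=WF.
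$$

Both $W$ and $Q$ commute with $B$. For every eigenvalue $m'\le m-\beta$ of $B$, Lemma 4 gives

$$
\operatorname{Re}[w(m'-\zeta p/2)]\le-\beta s/2+|w_0|\lambda+O(R)\le-\beta s/4
$$

on $|x|\le1$ for large $s$.

Conjugation by $W$ increases the norm of a single-emitter operator by at most a factor $\mu$. The only two-emitter terms in (S8) come from $C^\dagger n/(2w)$, whose conjugate is $O(\mu^2/s)=O(\mu)$. The conjugated coefficients of $\partial_x$ are $O(s/R)=O(\sqrt s)$. The jump terms obey

$$
\|WJ_bF\|\le\frac As\big(\|F_W\|+\|F_W'\|\big),\qquad
\|WJ_jF\|\le A\|F_W\|,\qquad
\|WJ_j'F\|\le A\sqrt\varphi\,\mu\|F_W\|,
$$

where $\varphi=\max_j\varphi_j$. Apply (S6) with $T=QW$ and divide by $\beta s/2$. This gives

$$
\|QF_W\|^2\le A\,\frac{\mu+\varphi\mu^2}{s}\|F_W\|^2+\frac A{\sqrt s}\big(\|F_W\|^2+\|F_W'\|^2\big),
$$

with $A$ independent of $\mu$. Choose $\theta$ so small that the total coefficient of $\|F_W\|^2$ is at most $1/2$ for large $s$. Since $\|PF_W\|=\|PF\|\le e$,

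$$
\|F_W\|^2\le2e^2+As^{-1/2}\|F_W'\|^2.
$$

Let $M(r)=\max_{|x|\le r}\|F_W\|^2$. For $r<r'\le1$, Cauchy's estimate yields

$$
M(r)\le2e^2+\frac{As^{-1/2}}{(r'-r)^2}M(r').
$$

Initially $M(1)\le e^2s^{2(N+1)}$. Going from radius $1$ to $1/2$ in $4(N+1)$ equal steps gives $M(1/2)\le A$, which implies (S10). ∎

## IV. Extraction of the GHZ state

### A. Proof of Theorem 1

Put $\xi=\sqrt{s/(R\mu)}$. Without dephasing, $\xi^2=1/(\theta R)\to0$. With dephasing and $\delta=0$, $\xi^2=\sqrt s/(\theta R)\to0$ by Lemma 2. This is where assumption (i) or (ii) is used. Define

$$
w_1=w_0+R\xi,\qquad q=w_0/w_1,\qquad h=|q-1|=R\xi/|w_1|.
$$

Then $h\to0$ and $1/(h\mu)=\xi|w_1|/s\le3\xi/2$.

The vectors $v_j'=(q^{n_j}v_j-v_j)/(q-1)$ converge to $n_jv_j$. By property (b) of Sec. I B, the pair $v_j,v_j'$ is uniformly linearly independent for large $s$. Define $E_j:\mathbb C^{d_j}\to\mathbb C^2$ by $E_jv_j=|0\rangle$ and $E_jv_j'=(|1\rangle-|0\rangle)/(q-1)$, and let it vanish on the orthogonal complement of their span. Then

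$$
E_jv_j=|0\rangle,\qquad E_jq^{n_j}v_j=|1\rangle,\qquad\|E_j\|\le A/h.
$$

With $z_k=-w_k^2/\alpha$, choose the bounded operators

$$
K_r=|0\rangle\langle e_{z_0}|+e^{-pR\xi}|1\rangle\langle e_{z_1}|,\qquad K_j=E_j\,(iw_0/\alpha)^{n_j}, \tag{S11}
$$

and rescale each to a contraction. Write $E=\bigotimes_jE_j$. By (S3) and (S7), $K\rho^{1/2}$ is a nonzero multiple of

$$
X=|0\rangle\otimes EF(0)+|1\rangle\otimes Eq^nF(\xi).
$$

Insert $1=\sum_IP_I$ in front of $F$. For $I=\varnothing$ we have $EP=|0\cdots0\rangle\langle v|$ and $Eq^nP=|1\cdots1\rangle\langle v|$. For $I\ne\varnothing$, both $\|EP_I\|$ and $\|Eq^nP_I\|$ are at most $(A/h)^{|I|}$. By (S10), these terms contribute $O((h\mu)^{-|I|})=O(\xi)$.

Cauchy's estimate gives $F(\xi)=F(0)+O(\xi)$. Therefore

$$
X=\sqrt2\,|\mathrm{GHZ}\rangle\otimes\langle v|F(0)+O(\xi). \tag{S12}
$$

Equation (S10) and $\|F(0)\|=1$ imply $\|\langle v|F(0)\|\to1$. The success probability is thus positive for large $s$. The infidelity is

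$$
\frac{\|(1-|\mathrm{GHZ}\rangle\langle\mathrm{GHZ}|)X\|^2}{\|X\|^2}=O(\xi^2)\to0.
$$

This proves Eq. (3). ∎

### B. Stability under weak noise

Fix $\epsilon$, the Hamiltonian, and the relaxation rates. Give the relaxation baths thermal occupations at most $\bar n$. We claim that Eq. (3) still holds for every stationary state, at any fixed $\delta$, once $\bar n$ and all $\varphi_j$ are small enough.

Thermal excitation adds at most $A\bar n(k+1)t_k$ to the right side of the flux inequality in (S2). For small $\bar n$, it follows that $t_{k+1}\le t_k/2$ beyond a fixed value of $k$. The stationary states therefore lie in a set that is compact in trace norm.

A sequence of counterexamples with $\bar n,\varphi_j\to0$ would have a subsequence converging to a stationary state of case (i). Theorem 1 supplies a filter satisfying Eq. (3) for that limit. The filter is bounded and its success probability is positive, so it also satisfies Eq. (3) for all late members of the subsequence. This is a contradiction.

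## V. Weak-probe entanglement criterion

### A. The inequality

Consider a pure state that factorizes across a bipartition. If the cut separates the bus from the transmon, then

$$
|\langle\tilde a\tilde\sigma\rangle|=|\langle\tilde a\rangle\langle\tilde\sigma\rangle|\le\sqrt{\langle\tilde a^\dagger\tilde a\rangle\langle\tilde\sigma^\dagger\tilde\sigma\rangle}.
$$

Otherwise the cut isolates the ensemble, and

$$
|\langle\tilde a\tilde\sigma\rangle|\le|\eta\langle\tilde a\rangle\langle\tilde S\rangle|+|\langle Y\rangle|\le|\eta|\sqrt{\langle\tilde a^\dagger\tilde a\rangle\langle\tilde S^\dagger\tilde S\rangle}+\sqrt{\langle Y^\dagger Y\rangle}.
$$

Equation (4) holds in both cases. Every state in the closed convex hull of a closed set of states is the barycenter of a probability measure on that set [22]. For fixed shifts and $\eta$, the left side of Eq. (4) is convex in the moments and the right side is concave. Averaging proves the inequality for all biseparable states.

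### B. Factorization of moments

We use the weak-drive expansion of Ref. [23], with error bounds. In the undisplaced frame, let $\Pi_k$ now project onto $k$ total excitations of the three-mode model. Put $\rho_{kl}=\Pi_k\rho\Pi_l$ and $\gamma_*=\min(\gamma_t,\kappa,\Gamma)$. The flux argument of Sec. I A gives

$$
\gamma_*(k+1)t_{k+1}\le2\mathcal E\sqrt{(k+1)t_kt_{k+1}},\qquad\text{hence}\qquad t_k\le\frac{(2\mathcal E/\gamma_*)^{2k}}{k!}.
$$

In particular, $\rho_{kl}=O(\mathcal E^{k+l})$. With $G_0$ the no-jump generator at zero drive, stationarity gives

$$
G_0\rho_{kl}+\rho_{kl}G_0^\dagger-i\mathcal Ea^\dagger\rho_{k-1,l}+i\mathcal E\rho_{k,l-1}a=O(\mathcal E^{k+l+2}).
$$

The map $\rho_{kl}\mapsto G_0\rho_{kl}+\rho_{kl}G_0^\dagger$ is invertible for $k+l>0$, because $G_0+G_0^\dagger\le-\gamma_*k$ on level $k$. Let $\psi_0$ be the ground state, and define $\psi_k$ by $G_0\psi_k=i\mathcal Ea^\dagger\psi_{k-1}$. Induction on $k+l$, starting from $t_0=1+O(\mathcal E^2)$, gives

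$$
\rho_{kl}=|\psi_k\rangle\langle\psi_l|+O(\mathcal E^{k+l+2}).
$$

Let $X$ and $X'$ be products of $k$ and $l$ lowering operators. The last formula and the bound on $t_k$ imply

$$
\langle X'^\dagger X\rangle=\overline{\langle X'\rangle}\langle X\rangle+O(\mathcal E^{k+l+2}).
$$

The mean values are $O(\mathcal E)$, so the same relation holds for products of the centered operators. For bounded $\eta$, therefore,

$$
\langle\tilde a^\dagger\tilde a\rangle,\ \langle\tilde\sigma^\dagger\tilde\sigma\rangle,\ \langle\tilde S^\dagger\tilde S\rangle=O(\mathcal E^4),\qquad
\langle Y^\dagger Y\rangle=|\langle Y\rangle|^2+O(\mathcal E^6). \tag{S13}
$$

### C. Pair correlations

Define the complex detunings

$$
\Delta_t=\omega_t-\omega_p-\frac{i\gamma_t}2,\qquad
\Delta_r=\omega_r-\omega_p-\frac{i\kappa}2,\qquad
\Delta_s=\omega_s-\omega_p-\frac{i\Gamma}2,
$$

and $\Sigma=\Delta_t+\Delta_s$. The equations for the mean values give

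$$
\langle\sigma\rangle=\frac{g_t\mathcal E}{\Delta_t\,(\Delta_r-g_t^2/\Delta_t-\Omega_e^2/\Delta_s)}+O(\mathcal E^3). \tag{S14}
$$

Write $M_{tr}=\langle\tilde\sigma\tilde a\rangle$, $M_{rs}=\langle\tilde a\tilde S\rangle$, and likewise for the other pairs. The identity $\sigma^2=0$ gives $M_{tt}=-\langle\sigma\rangle^2$. Up to $O(\mathcal E^4)$, the remaining stationary equations are

$$
\begin{aligned}
(\Delta_t+\Delta_r)M_{tr}+g_t(M_{tt}+M_{rr})+\Omega_eM_{ts}&=0,\\
(\Delta_r+\Delta_s)M_{rs}+g_tM_{ts}+\Omega_e(M_{rr}+M_{ss})&=0,\\
\Sigma M_{ts}+g_tM_{rs}+\Omega_eM_{tr}&=0,\\
\Delta_rM_{rr}+g_tM_{tr}+\Omega_eM_{rs}&=0,\\
\Delta_sM_{ss}+\Omega_eM_{rs}&=0.
\end{aligned}
$$

Eliminating $M_{ts}$, $M_{rr}$, and $M_{ss}$ yields

$$
\begin{pmatrix}M_{tr}\\M_{rs}\end{pmatrix}=\frac{g_t\langle\sigma\rangle^2}{\Lambda_1\Lambda_2-\Lambda_0^2}\begin{pmatrix}\Lambda_2\\\Lambda_0\end{pmatrix}+O(\mathcal E^4), \tag{S15}
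$$

where

$$
\Lambda_0=g_t\Omega_e\Big(\frac1{\Delta_r}+\frac1\Sigma\Big),\qquad
\Lambda_1=\Delta_t+\Delta_r-\frac{g_t^2}{\Delta_r}-\frac{\Omega_e^2}\Sigma,\qquad
\Lambda_2=\Delta_r+\Delta_s-\frac{g_t^2}\Sigma-\frac{\Omega_e^2}{\Delta_r}-\frac{\Omega_e^2}{\Delta_s}.
$$

All complex detunings have negative imaginary parts, so $\operatorname{Im}\Lambda_0>0$ and $\operatorname{Im}\Lambda_2<0$. The denominator in (S15) is the determinant of

$$
\operatorname{diag}\Big(\Delta_t+\Delta_r,\ \Delta_r+\Delta_s-\frac{\Omega_e^2}{\Delta_s}\Big)-\frac{(g_t,\Omega_e)^{\mathsf T}(g_t,\Omega_e)}{\Delta_r}-\frac{(\Omega_e,g_t)^{\mathsf T}(\Omega_e,g_t)}{\Sigma}.
$$

This symmetric matrix has negative definite imaginary part and is therefore invertible.

By (S14) and (S15), both $M_{tr}$ and $M_{rs}$ have nonzero $\mathcal E^2$ coefficients. The modulus of the first is the constant $c$ of Theorem 2. The choice $\eta=M_{tr}/M_{rs}$ stays bounded as $\mathcal E\to0$ and makes $\langle Y\rangle=0$. By (S13), the right side of Eq. (4) is then $O(\mathcal E^3)$. This proves Theorem 2. ∎

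For the parameters quoted in the main text, with $\omega_t=\omega_r=\omega_s$ and $\omega_p=\omega_r+\sqrt{g_t^2+\Omega_e^2}$, substitution gives

$$
(\Lambda_0,\Lambda_1,\Lambda_2)/2\pi\approx-(9.23-0.33i,\ 19.87+2.25i,\ 24.65+2.83i)\ \text{MHz}.
$$

Hence $|\Lambda_1-\Lambda_0^2/\Lambda_2|/2\pi\approx16.7$ MHz, and $|M_{tr}|\approx1.0\,|\langle\sigma\rangle|^2$ at leading order.
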